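# The holonomy algebras of hypercomplex and pseudo-hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient algebraic condition for a subalgebra of $\mathfrak{gl}(n,\mathbb H)$ to be the holonomy algebra of a torsion-free connection. No irreducibility is assumed. The condition covers pseudo-hyperkähler metrics of every signature, and also hypersymplectic metrics. In index 4 we evaluate it completely. This answers a question of Bezvitnaya: her Berger algebras in $\mathfrak{sp}(1,n+1)$ are holonomy algebras exactly when certain explicit cubic inequalities hold. The first failure occurs in signature $(4,20)$. The connections are constructed by the harmonic space method for half-flat connections.

## 1. Introduction

### 1.1 The problem and previous results

A subalgebra $\mathfrak g\subset\mathfrak{gl}(V)$ is a *holonomy algebra* if, in some frame, it is the holonomy algebra of a smooth torsion-free connection on a connected manifold. By the Ambrose–Singer theorem it is then a *Berger algebra*: it is spanned by the values of the maps $\Lambda^2V\to\mathfrak g$ that satisfy the first Bianchi identity. The realisation problem asks which Berger algebras are holonomy algebras.

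The irreducible case was completed by Merkulov and Schwachhöfer [MS]. Reducible algebras have been treated family by family:

- Lorentzian metrics, by Leistner [L] and Galaev [G1];
- subalgebras of $\mathfrak g_2^*$, by Fino–Kath [FK] and Volkhausen [V];
- centralisers of self-adjoint operators, by Bolsinov–Tsonev [BT];
- Lorentz–Kähler metrics, by Galaev [G2], who reports Berger algebras that are not holonomy algebras.

For pseudo-hyperkähler manifolds, the symmetric spaces were studied by Alekseevsky–Cortés [AC] and Kath–Olbrich [KO]. Beyond these, the best result I know is Bezvitnaya's list of Berger algebras in index 4 [B]. She leaves their realisation open: "We do not know if all these algebras may appear as the holonomy algebras". She suggests that they do. I know of no earlier realisation criterion in higher index, or for hypercomplex manifolds.

### 1.2 Results

Fix $\epsilon=\pm1$. Let $E$ be a complex vector space with an antilinear map $j$ such that $j^2=\epsilon$. On $H=\mathbb C^2$ put $j_Hh=J\bar h$, where $J=1$ if $\epsilon=1$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ if $\epsilon=-1$. Let
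$$V=\{x\in\operatorname{Hom}(H,E):xj_H=jx\},\qquad \mathfrak{gl}(E,j)=\{A\in\mathfrak{gl}(E):Aj=jA\}.$$
The algebra $\mathfrak{gl}(E,j)$ acts on $V$ by composition.

For $\epsilon=-1$ this is $\mathfrak{gl}(n,\mathbb H)$ acting on $\mathbb H^n$. The corresponding connections are the Obata connections of hypercomplex manifolds, and subalgebras of $\mathfrak{sp}(p,q)$ correspond to pseudo-hyperkähler metrics. For $\epsilon=1$ it is $\mathfrak{gl}(n,\mathbb R)$ acting on $\mathbb R^n\oplus\mathbb R^n$, which includes hypersymplectic geometry.

For a complex subspace $\mathfrak a\subset\operatorname{Hom}(A,B)$, the prolongation $\mathfrak a^{(k)}$ is the space of homogeneous polynomial maps $A\to B$ of degree $k+1$ whose Jacobian lies in $\mathfrak a$ at every point. Let $\mathfrak a_k\subset\mathfrak a$ be the span of all these Jacobians. The spaces $\mathfrak a_k$ decrease with $k$, so they stabilise at a space $\mathfrak a_\infty$.

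For a real subalgebra $\mathfrak g\subset\mathfrak{gl}(E,j)$, we write $\mathfrak g^{(k)},\mathfrak g_k,\mathfrak g_\infty$ for the spaces attached to $\mathfrak g_{\mathbb C}\subset\mathfrak{gl}(E)$. Each $\mathfrak g_k$ is an ideal of $\mathfrak g_{\mathbb C}$.

A *$\mathfrak g$-prepotential* is a polynomial map $P:E\times H\to E$ of the form
$$P(z,h)=\sum_{k=0}^NP_k(z,h),\qquad P_k\in\mathfrak g^{(k+2)}\otimes S^kH^*.$$
Let $\langle P\rangle\subset\mathfrak g_{\mathbb C}$ be the span of the Jacobians $D_zP(z,h)$. By homogeneity, $\langle P\rangle=\sum_k\langle P_k\rangle$.

**Theorem A.** *For every subalgebra $\mathfrak g\subset\mathfrak{gl}(E,j)$ the following are equivalent.*

1. *$\mathfrak g$ is a holonomy algebra.*
2. *$\mathfrak g$ is the holonomy algebra of a real-analytic torsion-free connection on a ball.*
3. *For some $\mathfrak g$-prepotential $P$, the space $\langle P\rangle$ generates the Lie algebra $\mathfrak g_{\mathbb C}$.*
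4. *For some $\mathfrak g$-prepotential $P$, the image of $\langle P\rangle$ generates $\mathfrak g_{\mathbb C}/\mathfrak g_\infty$.*

If $\mathfrak g_{m+2}=\mathfrak g_\infty$, only $P_0,\dots,P_{m-1}$ matter in (4). So (4) is a finite-dimensional rank condition. It depends only on $\mathfrak g_{\mathbb C}\subset\mathfrak{gl}(E)$, and not on the real form.

Now consider signature $(4,4n+4)$ with $n\ge1$. An algebra is *weakly irreducible* if it preserves no proper nonzero nondegenerate subspace. The holonomy algebra of a locally indecomposable pseudo-hyperkähler manifold of this signature is either $\mathfrak{sp}(1,n+1)$ or a weakly irreducible subalgebra of the stabiliser of a null line $\mathbb Hp$ [B, §§3–4]. This stabiliser is
$$\mathfrak p=(\mathbb H\oplus\mathfrak{sp}(n))\ltimes(\mathbb H^n\oplus\operatorname{Im}\mathbb H).$$

A real subspace $\Lambda\subset\mathbb H^n$ complexifies to a subspace of $\mathbb C^2\otimes\mathbb C^{2n}$. It therefore gives a pencil of linear maps $\Lambda_{\mathbb C}\to\mathbb C^{2n}$. The *sizes* of $\Lambda$ are the numbers $s_i\ge1$, counted with multiplicity, for which the Kronecker normal form of this pencil has a block $\mathbb C^{s_i}\to\mathbb C^{s_i+1}$.

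**Theorem B.** *Let $\mathfrak g\subset\mathfrak p$ be weakly irreducible.*

*(a) If $\mathfrak gp\ne0$, then $\mathfrak g$ is a holonomy algebra if and only if it is a Berger algebra.*

*(b) If $\mathfrak gp=0$, let $s_i$ be the sizes of the projection $\Lambda$ of $\mathfrak g$ to $\mathbb H^n$. Then $\mathfrak g$ is a holonomy algebra if and only if there is a quaternionic subspace $Q\subset\mathbb H^n$ with*
$$Q\oplus\operatorname{Im}\mathbb H\ \subset\ \mathfrak g\ \subset\ \mathfrak{sp}(Q)\ltimes(\mathbb H^n\oplus\operatorname{Im}\mathbb H),\tag{1}$$
*and*
$$\sum_{i:\ s_i\le s}s_i\ \le\ \frac{(s-1)(s-2)(2s+3)}6\qquad\text{for all }s\ge1.\tag{2}$$
*It is a Berger algebra if and only if (1) holds for some $Q$ and all $s_i\ge3$.*

The proof does not use the list in [B]. That list has five types, I–V. In types II and IV, $\Lambda$ is a direct sum of copies of $\mathbb H$, $\operatorname{Im}\mathbb H$, $\mathbb C\subset\mathbb H$ and of blocks $\Lambda_{l_1},\dots,\Lambda_{l_r}$. Here
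$$\Lambda_l=\operatorname{span}_{\mathbb R}\{f_1,\dots,f_l,\ \mathbf if_1+\mathbf jf_2,\dots,\mathbf if_{l-1}+\mathbf jf_l\}\subset\mathbb H^l,\qquad l\ge2,$$
where $f_1,\dots,f_l$ is a basis of $\mathbb H^l$.

**Corollary C.** *Bezvitnaya's Berger algebras of types I, III and V are all holonomy algebras. One of type II or IV is a holonomy algebra if and only if*
$$\sum_{i:\ l_i\le l}(2l_i-1)\le\frac{(l-1)(2l-3)(4l+1)}3\qquad\text{for all }l\ge2.$$
*Every weakly irreducible Berger subalgebra of $\mathfrak p$ is a holonomy algebra if and only if $n\le3$.*

### 1.3 Method

Alekseevsky, Cortés and Devchand [ACD] construct half-flat connections from a free prepotential $A_{++}$ on harmonic space. They solve $\partial_{++}\Phi=-A_{++}\Phi$. They then descend to the base, using the fact that a function of charge one killed by $\partial_{++}$ is linear in $u_+$.

Every connection in Theorem A is half-flat (Lemma 1). We apply their mechanism with gauge algebra $\mathfrak g_{\mathbb C}$ and obtain the coframe and the connection together. Taking $A_{++}$ to be a Jacobian makes the torsion vanish.

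Harmonic space, the nonlinear equation for $z$ in §3, and the normal form in which the prepotential involves only $u_-$ are due to Galperin, Ivanov, Ogievetsky and Sokatchev [GIOS]. Devchand and Spiro [DS] give a rigorous prepotential description of pseudo-hyperkähler metrics. What is new here is the exact control of the holonomy algebra, for arbitrary $\mathfrak g$, and the resulting classification.

## 2. Theorem A: necessity

Write $V_{\mathbb C}=E\otimes H^*$ and $e\alpha=e\otimes\alpha$. Let $\varpi$ be the determinant form on $H^*$.

**Lemma 1.** *A map $R:\Lambda^2V_{\mathbb C}\to\mathfrak g_{\mathbb C}$ satisfies the first Bianchi identity if and only if*
$$R(e\alpha,e'\beta)=\varpi(\alpha,\beta)\rho(e,e'),$$
*with $\rho(e,e')e''$ totally symmetric. Hence $\mathfrak g$ is a Berger algebra if and only if $\mathfrak g_2=\mathfrak g_{\mathbb C}$.*

*Proof.* Apply the identity to $e\alpha,e'\alpha,e''\beta$ with $\alpha,\beta$ independent. The $\beta$-component gives $R(e\alpha,e'\alpha)=0$. Polarising in $\alpha$ gives the stated form, with $\rho$ symmetric. The $\alpha$-component gives $\rho(e',e'')e=\rho(e,e'')e'$. The converse follows from $\varpi(\alpha,\beta)\gamma+\varpi(\beta,\gamma)\alpha+\varpi(\gamma,\alpha)\beta=0$. ∎

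**Proof of (1)⇒(4).** Let $\nabla$ have holonomy algebra $\mathfrak g$ in a frame at $x_0$. We use only frames obtained from this one by parallel transport. In these frames $R^k=\nabla^kR$ has values in $\mathfrak g$, and by Lemma 1 it corresponds to a tensor $\rho^k(X_1,\dots,X_k;e,e')$. We need two identities.

First, apply the second Bianchi identity to $e''\alpha,e\alpha,e'\beta$ and differentiate. This shows that
$$\rho^k(X_1,\dots,X_{k-1},e''\alpha;e,e')\ \text{ is symmetric in }e,e',e''.\tag{3}$$

Second, by the Ricci identity, interchanging adjacent arguments $X_i,X_{i+1}$ changes $R^k$ by a sum of terms $R^a(\dots;X_i,X_{i+1})\cdot R^b$ with $a+b=k-2$. Expanding the action on tensors gives terms of two kinds, which we call *lower terms*:
$$[R^a(\dots),R^b(\dots)]\qquad\text{and}\qquad R^b(\dots,R^a(\dots)X,\dots).\tag{4}$$

If $X_i=e_i\alpha$ for a single $\alpha$, then $R^a(\dots;X_i,X_{i+1})=0$. So $\rho^k(e_1\alpha,\dots,e_k\alpha;e,e')e''$ is symmetric in all $k+3$ vectors. Identify $H^*$ with $H$ by $\varpi$. Then
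$$P_k(z,\alpha)=\rho^k(z\alpha,\dots,z\alpha;z,z)z$$
belongs to $\mathfrak g^{(k+2)}\otimes S^kH^*$. Its Jacobian is $(k+3)\rho^k(z\alpha,\dots,z\alpha;z,z)$.

Modulo lower terms, $\rho^k(e_1\alpha_1,\dots,e_k\alpha_k;e,e')$ is symmetric in the pairs $(e_i,\alpha_i)$. By (3) it is then symmetric in all its $E$-arguments, and hence also in the $\alpha_i$. Polarisation now gives:

(★) Each component of $R^k$ is a linear combination, with universal constant coefficients, of values of $D_zP_k$ and of lower terms.

Choose $m\ge2$ with $\mathfrak g_{m+2}=\mathfrak g_\infty$. Let $P=P_0+\dots+P_{m-1}$, evaluated at $x_0$. Let $\mathfrak h$ be the complex Lie algebra generated by $\langle P\rangle$ and $\mathfrak g_\infty$. By (★) and induction, $R^0,\dots,R^{m-1}$ have values in $\mathfrak h$ at $x_0$.

Along a path $\gamma$ from $x_0$, let $y$ be the tuple $(R^0,\dots,R^{m-1})$ with values reduced modulo $\mathfrak g_\infty$. The derivative of $R^k$ along $\gamma$ is $R^{k+1}(\dot\gamma,\dots)$. Since $D_zP_m$ always lies in $\mathfrak g_\infty$, statement (★) expresses $R^m$ modulo $\mathfrak g_\infty$ by lower terms. In the terms of the second kind in (4), regard the matrix entries of $R^a$ as given scalar functions along $\gamma$.

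Thus $y$ solves an ordinary differential equation whose right side consists of scalar linear combinations of the components of $y$ and of their brackets. This equation preserves the subspace of $\mathfrak h/\mathfrak g_\infty$-valued tuples. By uniqueness, $y$ stays in that subspace. So $R$ has values in $\mathfrak h$ in all our frames, and the Ambrose–Singer theorem gives $\mathfrak h=\mathfrak g_{\mathbb C}$. ∎

## 3. Theorem A: construction

The implication (2)⇒(1) is trivial. For (4)⇒(3), recall that $\mathfrak g_{k+2}=\mathfrak g_\infty$ for all large $k$. As long as $\langle P\rangle$ does not contain $\mathfrak g_\infty$, we can enlarge it by adding a term $P_k$ in a new, large degree. Finitely many such steps give (3).

It remains to prove (3)⇒(2). The map $P\mapsto j^{-1}P(j\,\cdot,j_H\cdot)$ is an antilinear involution on prepotentials, because $\epsilon^{2k+4}=1$. For fixed $N$, the generating condition is Zariski open. We may therefore assume that $P$ is *real*:
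$$P(jz,j_Hh)=jP(z,h).$$

### Step 1. Harmonic space

Write $u\in SU(2)$ as a pair of columns $(u_+,u_-)$. Let $\partial_0,\partial_{++}$ be the complex left-invariant vector fields with
$$\partial_0u_\pm=\pm u_\pm,\qquad\partial_{++}u_-=u_+,\qquad\partial_{++}u_+=0.$$
A function has *charge* $q$ if $\partial_0f=qf$. Let $\mathcal H^r_q$ be the space of such functions of Sobolev class $H^r$. We take $r\ge3$, so that multiplication is continuous.

On the irreducible representation of highest weight $d$, the operator $\partial_{++}$ sends a unit vector of weight $q$ to a vector of norm $\frac12\sqrt{(d-q)(d+q+2)}$. The Peter–Weyl theorem therefore gives:

- **(H1)** The kernel of $\partial_{++}$ in charge $q$ is zero for $q<0$. For $q\ge0$ it consists of the homogeneous polynomials of degree $q$ in $u_+$.
- **(H2)** The map $\partial_{++}:\mathcal H^{r+1}_q\to\mathcal H^r_{q+2}$ is onto for $q\ge-1$. For $q=-2$ its image consists of the functions of mean zero.

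Let $\Pi$ be the orthogonal projection onto the kernel in charge one. For $(x,t)\in V_{\mathbb C}\times\mathbb C$ near zero, we solve
$$\partial_{++}z=tP(z,u_-),\qquad\Pi z=xu_+,\qquad z\in\mathcal H^{r+1}_1\otimes E.\tag{5}$$
The right side has charge $3$, as required. At $t=0$ the system is a linear isomorphism, by (H1) and (H2). The holomorphic implicit function theorem gives a unique small solution $z(x,t)$, with $z(x,0)=xu_+$.

The function $A=tD_zP(z,u_-)$ has charge $2$ and values in $\mathfrak g_{\mathbb C}$. Next we solve
$$\partial_{++}\Phi=A\Phi,\qquad\Phi=e^\varphi,\qquad\varphi\in\mathcal H_0^{r+1}\otimes\mathfrak g_{\mathbb C},\qquad\int\varphi\,du=0.\tag{6}$$
This is the $\mathfrak g_{\mathbb C}$-valued equation
$$\sum_{i\ge0}\frac{(\operatorname{ad}\varphi)^i}{(i+1)!}\,\partial_{++}\varphi=A.$$
The implicit function theorem again gives a unique small solution. It is holomorphic in $(x,t)$ and vanishes at $t=0$.

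### Step 2. The coframe and the connection

Let $d$ be the exterior derivative in $x$. Equation (5) gives $\partial_{++}dz=A\,dz$. So $\Phi^{-1}dz$ has charge one and is killed by $\partial_{++}$. By (H1),
$$\Phi^{-1}dz=\theta u_+$$
for a $V_{\mathbb C}$-valued one-form $\theta$ independent of $u$. Since $\theta=dx+O(t)$, it is a coframe on a fixed small ball when $t$ is small.

The form $B=\Phi^{-1}d\Phi$ has values in $\mathfrak g_{\mathbb C}$. It satisfies
$$\partial_{++}B=\Phi^{-1}(dA)\Phi=C(\theta u_+),\qquad C(e)e'=t\,\Phi^{-1}D_z^2P(z,u_-)(\Phi e,\Phi e').$$
The function $C$ has charge one and takes values in the fixed vector space
$$\{C\in\operatorname{Hom}(E,\mathfrak g_{\mathbb C}):C(e)e'=C(e')e\}.$$
By (H1) and (H2), there is a unique function $K$ of charge $-1$, with values in this space, such that $\partial_{++}K=C$. Put
$$\Gamma=B-K(\theta u_+).$$
This form has charge zero and is killed by $\partial_{++}$, so it is independent of $u$. The symmetry of $K$ gives $K(\theta u_+)\wedge\theta u_+=0$. Therefore
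$$d\theta\,u_+=-B\wedge\theta u_+=-\Gamma\wedge\theta u_+.$$
This holds for all $u$, so $d\theta+\Gamma\wedge\theta=0$. Thus $\Gamma$ is a torsion-free connection form with values in $\mathfrak g_{\mathbb C}$.

### Step 3. Reality

Let $\kappa(u)=J\bar u=(j_Hu_+,j_Hu_-)$. Put $z^*(u)=j^{-1}z(\kappa u)$, and conjugate tensor-valued functions by $j$ in the same way. This operation commutes with $\partial_0$, $\partial_{++}$, $\Pi$ and integration.

Since $P$ is real, the operation takes the solutions $z,\Phi,K$ at $(x,t)$ to solutions at $(j^{-1}xj_H,\bar t)$. Take $t$ real. By uniqueness, the restrictions of $\theta$ and $\Gamma$ to $V$ have values in $V$ and $\mathfrak g$ respectively. They define a real-analytic torsion-free connection $\nabla^t$ on a ball in $V$, with holonomy algebra contained in $\mathfrak g$.

### Step 4. The holonomy algebra is all of $\mathfrak g$

Let a subscript $1$ denote the coefficient of $t$. The curvature is $\Omega=t\,d\Gamma_1+O(t^2)$, where
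$$\Gamma_1=d\varphi_1-K_1(dx\,u_+),\qquad\partial_{++}K_1=D_z^2P(xu_+,u_-).$$
By (H2) we can write
$$D_z^3P(xu_+,u_-)=\rho_x+\partial_{++}M_x,\qquad\rho_x=\int D^3_zP(xu_+,u_-)\,du.$$
Here $M_x$ has charge $-2$ and takes values in symmetric trilinear maps. By (H1), the derivative of $K_1$ in the direction $X$ is
$$\rho_x(Xu_-,\cdot,\cdot)+M_x(Xu_+,\cdot,\cdot).$$
The $M_x$ terms cancel in $d\Gamma_1$, leaving
$$d\Gamma_1(X,Y)=\rho_x(Xu_+,Yu_-,\cdot)-\rho_x(Xu_-,Yu_+,\cdot).$$

This expression is polynomial in $x$. At $x=X=e\alpha$ and $Y=e\beta$ it equals
$$\varpi(\alpha,\beta)\sum_k(k+1)(k+2)\int\alpha(u_+)^k\,D_zP_k(e,u_-)\,du.$$
Scaling $\alpha$ separates the summands. Polynomials of degree $k$ in $u_-$ are exactly the complex conjugates of polynomials of degree $k$ in $u_+$, so integration pairs these two spaces perfectly. Hence the complex span of the values of $d\Gamma_1$ contains $\langle P\rangle$.

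That span is unchanged if we restrict to real $X,Y$ and to real $x$ in our ball. So finitely many real values $d\Gamma_1|_{x_i}(X_i,Y_i)$ generate $\mathfrak g$.

Let $\tau_i=1+O(t)$ be parallel transport along the segment from $0$ to $x_i$. The holonomy algebra of $\nabla^t$ contains
$$t^{-1}\tau_i^{-1}\,\Omega|_{x_i}(X_i,Y_i)\,\tau_i=d\Gamma_1|_{x_i}(X_i,Y_i)+O(t).$$
Generating $\mathfrak g$ is an open condition on tuples in $\mathfrak g$. So the holonomy algebra is $\mathfrak g$ for small $t\ne0$. Theorem A is proved. ∎

## 4. Proof of Theorem B

### 4.1 Notation

Now $\epsilon=-1$, and $E$ carries a symplectic form $\omega$. Choose a $j$-invariant splitting
$$E=L\oplus U\oplus L'.$$
Here $L=\mathbb Hp$ and $L'$ are dual isotropic complex planes, and $U$ is their orthogonal complement. The Hermitian form $\omega(u,ju)$ is definite on $U$.

Identify $\mathfrak{sp}(E)$ with $S^2E$, and Hamiltonian vector fields with their Hamiltonians. Then $\mathfrak g^{(k)}$ consists of those $F\in S^{k+2}E$ whose $k$-th derivatives all lie in $\mathfrak g_{\mathbb C}$. Equivalently, the quadratic term of the Taylor expansion of $F$ at every point lies in $\mathfrak g_{\mathbb C}$. We call these quadratic terms the *Hessians* of $F$. They correspond to the Jacobians of §1.

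For $x\in E$, let $\partial_x$ be the derivation with $\partial_xe=\omega(e,x)$. Thus $\partial_xA=Ax$ for $A\in S^2E$. For a basis $l_1,l_2$ of $L$, write $\partial_a=\partial/\partial l_a$. We have
$$\mathfrak p_{\mathbb C}=LL'\oplus S^2U\oplus(L\otimes U)\oplus S^2L,$$
and we write $\xi=(\xi_L,\xi_U,\xi_W,\xi_Z)$ accordingly.

Through §4.2, assume that $\mathfrak g$ is a weakly irreducible Berger algebra. Define
$$\mathfrak r=\{(\xi_L,\xi_U):\xi\in\mathfrak g\},\qquad W=\{\xi_W:\xi\in\mathfrak g_{\mathbb C},\ \xi_L=\xi_U=0\},$$
$$Q=\{u\in U:L\otimes u\subset W\},\qquad Y=Q^\perp\subset U,$$
$$\mathfrak k=\{\xi\in\mathfrak g_{\mathbb C}:\xi_L=0,\ \xi_U|_Y=0\}.$$
The spaces $W,Q,Y$ are invariant under $\mathfrak r$ and under conjugation by $j$.

No element of $\mathfrak p_{\mathbb C}$ has a component in $L'L'$ or $L'U$. Hence every $F\in\mathfrak g^{(2)}$ has the form
$$F=F'+F_0+\dots+F_4,\qquad F'\in S^3L\cdot L',\quad F_i\in S^{4-i}L\cdot S^iU.$$
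Since each $\xi_U$ preserves $Q$ and $Y$, no monomial of $F$ involves both $Q$ and $Y$.

### 4.2 The structure of Berger algebras

**Lemma 2.** *The terms $F_3,F_4$ do not involve $Y$. For $a=1,2$, the operators $A=\partial_1\partial_aF_2$ and $B=\partial_2\partial_aF_2$ satisfy*
$$l_1\otimes Ax+l_2\otimes Bx\in W\qquad(x\in Y).\tag{7}$$
*If $F'=0$, all second derivatives of $F$ lie in $\mathfrak k$.*

*Proof.* Let $\mathfrak h=\{\xi_U:\xi\in\mathfrak g,\ \xi_L=0\}\subset\mathfrak{sp}(n)$. It is an ideal of $\mathfrak r$. Decompose $Q$ and $Y$ into irreducible $\mathfrak h_{\mathbb C}$-modules.

*The term $F_4$.* For $x,x'\in U$, the operator $\partial_x\partial_{x'}F_4$ lies in $\mathfrak h_{\mathbb C}$. By symmetry, $\partial_x\partial_{x'}\partial_{x''}F_4$ vanishes when two of the three vectors lie in different summands.

Suppose $F_4$ involves $Y$. Then some element of $\mathfrak h_{\mathbb C}$ is nonzero on one summand $U_0\subset Y$ and zero on all the others. So no other summand is isomorphic to $U_0$ or to $U_0^*\cong jU_0$. It follows that $U_0=jU_0$ is an isotypic component, and hence is $\mathfrak r$-invariant.

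The component of $W$ in $L\otimes U_0$ lies in $W$. It equals $L_0\otimes U_0$ for a $j$-invariant subspace $L_0\subset L$. Since $U_0\not\subset Q$, we have $L_0=0$. The $L\otimes U_0$ component of $\xi_W$ therefore defines a 1-cocycle on $\mathfrak r$.

The algebra $\mathfrak r$ is reductive and acts semisimply on $L\otimes U_0$ without invariants. So this cocycle is a coboundary. After a change of splitting, $\mathfrak g$ preserves the nondegenerate space $U_0\subset E$. This contradicts weak irreducibility.

*Claim: if $A,B\in\mathfrak h_{\mathbb C}$ satisfy (7), then they vanish on $Y$.* Suppose they do not both vanish on an irreducible submodule $Y_0\subset Y$. Then $W\cap(L\otimes Y_0)$ is neither zero nor all of $L\otimes Y_0$, so it equals $l\otimes Y_0$ for some $l\ne0$. Thus
$$l_1\otimes A+l_2\otimes B=l\otimes C\quad\text{on }Y_0,\qquad C\ne0.$$
The same relation holds on the dual module $jY_0$. Hence $l\otimes jY_0\subset W$. Conjugating gives $jl\otimes Y_0\subset W$. As $l$ and $jl$ are independent, $Y_0\subset Q$, a contradiction.

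*The term $F_3$.* For $x'\in Y$, the operators $\partial_1\partial_{x'}F_3$ and $\partial_2\partial_{x'}F_3$ lie in $\mathfrak h_{\mathbb C}$. They satisfy (7), because for $x\in Y$ the element $\xi=\partial_x\partial_{x'}F$ has $\xi_L=\xi_U=0$. By the claim, $F_3$ does not involve $Y$.

*The term $F_2$.* For $x\in Y$, the element $\xi=\partial_x\partial_aF$ now has $\xi_L=\xi_U=0$. This gives (7). If $F'=0$, then $A,B\in\mathfrak h_{\mathbb C}$, and the claim shows that $F_2$ does not involve $Y$. ∎

The next lemma also appears in [B]. We include a short proof.

**Lemma 3.** *$S^2L\subset\mathfrak g_{\mathbb C}$.*

*Proof.* Suppose not. The space $Z=\mathfrak g_{\mathbb C}\cap S^2L$ is the complexification of a proper subspace of $\operatorname{Im}\mathbb H$. So $Z\subset\operatorname{span}(l^2,\bar l^2)$ for some basis $l,\bar l=jl$ of $L$.

The space $W$ contains no nonzero $l\otimes u$ or $\bar l\otimes u$, because the bracket of such an element with its conjugate is a nonzero multiple of $l\bar l$. Hence $Q=0$ and $F_3=F_4=0$. Two derivatives in $U$ show that $F_2\in l^2S^2U+\bar l^2S^2U$. Then (7) gives $F_2=0$.

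For $x\in L\oplus U$, the cubic $\partial_xF\in S^3L$ has its derivatives in $Z$. Therefore
$$F\equiv l^3a+\bar l^3b\pmod{S^4L},\qquad a,b\in U\oplus L'.$$
Let $\mathcal A$ be the space of all $a$ that occur. The $b$'s form $j\mathcal A$, and $\mathcal A\cap U=0$.

If $\mathcal A\ne0$, then $l^2,\bar l^2\in Z$. The condition $[la,\bar l^2]\in Z$ then forces $\omega(a,\bar l)=0$ for all $a\in\mathcal A$. Hence $\dim\mathcal A\le1$.

So $E_1=L+\mathcal A+j\mathcal A$ is either $L$ or a nondegenerate space of dimension four, and $\mathfrak g_{\mathbb C}\subset S^2E_1$. Thus $\mathfrak g$ annihilates a nondegenerate $j$-invariant subspace of dimension $2n>0$. This contradicts weak irreducibility. ∎

**Lemma 4.** *If $\mathfrak gp=0$, then $\mathfrak g_{\mathbb C}=\mathfrak k$. If $\mathfrak gp\ne0$, then $\mathfrak g_{\mathbb C}=\mathfrak g_\infty+\mathfrak k$, and some element of $\mathfrak g$ has two distinct eigenvalues on $L$.*

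*Proof.* If $\mathfrak gp=0$, then $F'=0$ for all $F$, and Lemma 2 applies.

Suppose $\mathfrak gp\ne0$. The vector fields in $\mathfrak g^{(k)}$ descend to the plane $E/L^\perp$. Let $\mathfrak n^k$ be their image. The image of $F\in\mathfrak g^{(2)}$ vanishes exactly when $F'=0$.

We have $[\mathfrak n^a,\mathfrak n^b]\subset\mathfrak n^{a+b}$, and partial derivatives map $\mathfrak n^{k+1}$ to $\mathfrak n^k$. By the Berger condition, the Jacobians of $\mathfrak n^2$ span $\mathfrak n^0$.

The algebra $\mathfrak n^0$ is the complexification of a nonzero Lie subalgebra of $\mathbb H$. It is not one-dimensional, since the span of an invertible $2\times2$ matrix has zero prolongation. In suitable coordinates $y_1,y_2$, three cases remain.

- **$\mathfrak n^0$ is the diagonal algebra.** Then $\mathfrak n^2$ contains both fields $y_a^3\partial_{y_a}$. Brackets with $y_a^2\partial_{y_a}\in\mathfrak n^1$ give all higher powers.
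- **$\mathfrak n^0=\mathfrak{sl}_2$.** The Hamiltonian fields of each degree form an irreducible module, and $\mathfrak n^1\ne0$. The Poisson bracket $\{y_1^2y_2,y_1^r\}$ is a nonzero multiple of $y_1^{r+1}$. So every $\mathfrak n^k$ contains all Hamiltonian fields of its degree.
- **$\mathfrak n^0=\mathfrak{gl}_2$.** In each degree, the vector fields split into two inequivalent irreducible modules: the Hamiltonian fields and the multiples of the Euler field $\mathcal E$. Since $\mathfrak n^2$ is not divergence-free, it contains $y_1^2\mathcal E$. The derivatives of this field show that $\mathfrak n^1$ contains both modules. The previous case and the identity $[y_1\mathcal E,y_1^k\mathcal E]=(k-1)y_1^{k+1}\mathcal E$ then give all vector fields.

In each case $\mathfrak n^k$ is spanned by the derivatives of $\mathfrak n^{k+1}$. Choose $m$ with $\mathfrak g_{m+2}=\mathfrak g_\infty$. From any $F\in\mathfrak g^{(2)}$ we can subtract a sum of $m$-th derivatives of elements of $\mathfrak g^{(m+2)}$ so that $F'$ becomes zero. Lemma 2 gives $\mathfrak g_{\mathbb C}=\mathfrak g_2\subset\mathfrak g_\infty+\mathfrak k$.

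Finally, in each case $\mathfrak g$ contains an element acting on $L$ as a non-real quaternion, and this has distinct eigenvalues. ∎

### 4.3 Reduction to a matrix pencil

In this subsection we use only that $\mathfrak k$ is a subalgebra with
$$LQ+S^2L\ \subset\ \mathfrak k\ \subset\ S^2Q+LU+S^2L.\tag{8}$$
This holds in the situation above, by Lemma 3. It also holds for $\mathfrak k=\mathfrak g_{\mathbb C}$ whenever (1) holds.

Let $\pi:\mathfrak k\to L\otimes Y$ be the projection, and put $T=\pi(\mathfrak k)\subset\operatorname{Hom}(L^*,Y)$. The map $\pi$ vanishes on commutators.

**Lemma 5.** *For $k\ge1$, taking the component in $S^{k+1}L\otimes Y$ gives a surjection $\mathfrak k^{(k)}\to T^{(k)}$. Under this surjection, $\pi$ sends Hessians to Jacobians. Moreover, $\mathfrak k_k=\pi^{-1}(T_k)$.*

*Proof.* By (8), the only terms of $F\in\mathfrak k^{(k)}$ that involve $Y$ lie in $S^{k+1}L\otimes Y$. This gives the map and the statement about Hessians.

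Choose a linear map $\sigma:T\to S^2Q$ with $w+\sigma(w)\in\mathfrak k$. For $G\in T^{(k)}$, regard $DG$ as an element of $S^kL\otimes T$. Modulo $LQ+S^2L$, each Hessian of $G+\sigma(DG)$ has the form $w+\sigma(w)$. So $G$ lifts to $\mathfrak k^{(k)}$.

It remains to show that $\ker\pi\subset\mathfrak k_k$. The polynomials $l^{k+1}v$, with $l\in L$ and $v\in L+Q$, give $LQ+S^2L\subset\mathfrak k_k$. The polynomials $l^k\xi$, with $\xi\in\ker\pi$, give the rest. ∎

By Kronecker's theorem [Ga, Ch. XII], the pencil $L^*\otimes T\to Y$ is a direct sum of blocks of two kinds:

1. blocks on which a generic $\lambda\in L^*$ acts surjectively;
2. multiplication blocks $L^*\otimes S^{s-1}L^*\to S^sL^*$, with $s\ge0$.

Negative symmetric powers are understood to be zero.

Let $\lambda_1,\lambda_2$ be a basis of $L^*$. Through its $k$-th derivatives, an element of $T^{(k)}$ is the same as a sequence $w_0,\dots,w_k\in T$ with $\lambda_2w_i=\lambda_1w_{i+1}$. Its Jacobians span the same space as the $w_i$.

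In a block of the first kind, choose $\lambda_1$ surjective. Then every $w_0$ extends to a sequence of any length. In a block of the second kind, the sequences are exactly
$$w_i=\lambda_1^{k-i}\lambda_2^if,\qquad f\in S^{s-1-k}L^*.\tag{9}$$

So $T_\infty$ is the sum of the blocks of the first kind. Put $Y_\infty=L^*T_\infty$ and $\bar Y=Y/Y_\infty$. Then
$$\bar T=T/T_\infty=\bigoplus_iS^{s_i-1}L^*\ \subset\ L\otimes\bar Y.$$
Every nonzero $\lambda$ is injective on $\bar T$. Also $\bigcap_{\lambda\ne0}\lambda\bar T=0$, since no nonzero polynomial is divisible by every linear form.

### 4.4 Proof of (a)

Let $\mathfrak g$ be a weakly irreducible Berger algebra with $\mathfrak gp\ne0$. The spaces $T,T_\infty,Y_\infty$ are invariant under $\mathfrak r$ and under conjugation. Identify $\bar Y$ with the orthogonal complement of $Y_\infty$ in $Y$. This is an $\mathfrak r$-invariant symplectic subspace.

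Restrict the operators $A,B$ of Lemma 2 to $\bar Y$. By (7), $S(x)=l_1\otimes Ax+l_2\otimes Bx$ lies in $\bar T$. For $\lambda\ne0$, the operator
$$\lambda\circ S=\lambda(l_1)A+\lambda(l_2)B\in\mathfrak{sp}(\bar Y)$$
has kernel $\ker S$. Its image is therefore $(\ker S)^\perp$, independently of $\lambda$. This image lies in $\bigcap_\lambda\lambda\bar T=0$. Thus $A=B=0$ on $\bar Y$.

By Lemma 2 and the Berger condition, every $\xi_U$ vanishes on $\bar Y$. Hence $\bar T$ is invariant under every $\xi_L\otimes1$. By Lemma 4, some $\xi_L$ has distinct eigenvalues on $L$, so $\bar T$ is spanned by tensors of rank one. But $\bar T$ contains no such tensor, because every nonzero $\lambda$ is injective on it. So $\bar T=0$.

Lemma 5 now gives $\mathfrak k\subset\mathfrak g_\infty$, and Lemma 4 gives $\mathfrak g_\infty=\mathfrak g_{\mathbb C}$. By Theorem A, $\mathfrak g$ is a holonomy algebra. ∎

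### 4.5 Proof of (b)

By Lemmas 3 and 4, every weakly irreducible Berger algebra with $\mathfrak gp=0$ satisfies (1). So assume (1), and take $\mathfrak k=\mathfrak g_{\mathbb C}$.

Since $\Lambda_{\mathbb C}=(L\otimes Q)\oplus T$, the positive $s_i$ in §4.3 are the sizes of $\Lambda$. By Lemma 5 and (9), $\mathfrak g_2=\mathfrak g_{\mathbb C}$ exactly when all sizes are at least $3$. This proves the statement about Berger algebras.

Lemma 5 also shows that $\mathfrak g_{\mathbb C}/\mathfrak g_\infty=\bar T$, which is abelian. The term $P_k$ of a prepotential consists of $k+1$ arbitrary elements of $\mathfrak g^{(k+2)}$. Put $m=k+3$. By Lemma 5 and (9), Theorem A says that $\mathfrak g$ is a holonomy algebra exactly when the following holds.

(★★) One can choose $m-2$ elements $f\in\bigoplus_iS^{s_i-m}L^*$ for each $m\ge3$, so that the spaces $S^{m-1}L^*\cdot f$ together span $\bigoplus_iS^{s_i-1}L^*$.

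We show that (★★) is equivalent to (2). This is a form of the known weighted dominance criterion for preprojective Kronecker modules, which I recall from work of Szántó. Here is a direct proof.

*Necessity.* Project to the summands with $s_i\le s$. Only elements with $m\le s$ contribute, and each contributes at most $m$ dimensions. Finally,
$$\sum_{m=3}^sm(m-2)=\frac{(s-1)(s-2)(2s+3)}6.$$

*Sufficiency.* Order the sizes increasingly and put $N=\sum s_i$. Divide the integers in $[0,N)$ into consecutive intervals $J_i$ of lengths $s_i$. Label the monomials of $S^{s_i-1}L^*$, in their natural order, as $e_x$ with $x\in J_i$. Put $e_x=0$ for $x\ge N$. Multiplication by a suitable monomial sends the ordered monomial basis of $S^{m-1}L^*$ to any prescribed $m$ consecutive vectors within one $J_i$.

Also divide the nonnegative integers into consecutive intervals $I$ of nondecreasing length, using $m-2$ intervals of length $m$ for each $m\ge3$. By (2), if $I$ meets $J_i$ then $|I|\le|J_i|$. Hence $I$ crosses at most one boundary of the $J_i$, where the end at $N$ counts as a boundary.

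To each $I$ of length $m$ that meets $[0,N)$ we assign an element $f$.

- If $I\subset J_i$, take the monomial whose multiples are the $e_x$ with $x\in I$.
- Otherwise $I$ contains $b-1$ and $b$, where $b-1$ is the last point of some $J_i$. Take the sum of two monomials (one if $b=N$) whose multiples are $e_{x-m}+e_x$ for $b\le x<b+m$. Call the points $x\ge b$ of $I$ *right points*, and its other points *left points*.

Work modulo the span of all these multiples. For $x$ in an interval of the first kind, $e_x\equiv0$.

For a right point $x$ we have $e_x\equiv-e_{x-m}$. The point $x-m$ lies in $J_i$, to the left of $I$. So it is either in an interval of the first kind or a smaller right point. Increasing induction gives $e_x\equiv0$.

For a left point $x$ we have $e_x\equiv-e_{x+m}$. The point $x+m$ is at least $N$, or it lies in $J_{i+1}$ to the right of $I$. In the latter case it is either in an interval of the first kind or a larger left point. Decreasing induction gives $e_x\equiv0$.

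Thus (★★) holds, and Theorem B is proved. ∎

## 5. Proof of Corollary C

A complexified real subspace $\Lambda_{\mathbb C}$ contains a tensor of rank one exactly when $\Lambda$ contains a pair $X,IX$, with $X\ne0$ and $I$ a unit imaginary quaternion. The subspaces $\mathbb H$, $\operatorname{Im}\mathbb H$ and $\mathbb C$ of $\mathbb H$ are spanned by such pairs. Their complexifications are therefore spanned by tensors of rank one, so they have no sizes.

Now consider $\Lambda_l$. The coefficient of $f_r$ in an element of $\Lambda_l$ has the form $a_r+b_r\mathbf i+b_{r-1}\mathbf j$, with $a_r,b_r$ real and $b_0=b_l=0$. Suppose that $X$ and $IX$ both lie in $\Lambda_l$. If $I\ne\pm\mathbf i$, the coefficients of $X$ vanish successively, starting from $f_1$. If $I\ne\pm\mathbf j$, they vanish successively, starting from $f_l$. So $X=0$.

The pencil of $\Lambda_l$ is therefore injective at every nonzero $\lambda$, and it has only blocks $\mathbb C^s\to\mathbb C^{s+1}$. Since it maps $\mathbb C^{2l-1}$ to $\mathbb C^{2l}$, it is a single block of size $2l-1$.

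The algebras of types II and IV annihilate $p$ and satisfy (1). Their sizes are the numbers $2l_i-1$, and substituting $s=2l-1$ in (2) gives the stated inequalities. The Berger algebras of types I, III and V either act nontrivially on $p$ or have $\Lambda=\mathbb H^m\oplus\mathbb C^{n-m}$. They are holonomy algebras by Theorem B.

For any weakly irreducible Berger algebra with $\mathfrak gp=0$, we have $s_i\ge3$ and $\sum(s_i+1)\le2n$. If $n\le3$ there is at most one size, and (2) holds.

If $n\ge4$, take the type II algebra
$$\mathfrak g=(\Lambda_2\oplus\Lambda_2\oplus\mathbb H^{n-4})\oplus\operatorname{Im}\mathbb H.$$
Its sizes are $3,3$, so (2) at $s=3$ would require $6\le3$. It is therefore not a holonomy algebra. For $n=4$ this is a nine-dimensional algebra in signature $(4,20)$. ∎

**Remark.** The condition $\mathfrak g_k=\mathfrak g_{\mathbb C}$ is a higher-order version of Berger's test, which is the case $k=2$. By Theorem A, passing these tests for all $k$ is sufficient for realisation. No fixed $k$ is sufficient. Indeed, if $2l-1>k$, the algebra $\Lambda_l^{\oplus r}\oplus\operatorname{Im}\mathbb H$ has $\mathfrak g_k=\mathfrak g_{\mathbb C}$, but it violates (2) for large $r$.
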